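\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\vol}{\operatorname{vol}}
\title{\bf Treasure Hunt with Angular Hints:\\ the Sharp Dependence on the Angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An agent looks for a treasure hidden at an unknown distance at most $D$, and sees it from distance 1. Wherever it stops, it is shown a cone with vertex at its position and aperture at least $\alpha$ that does not contain the treasure. In the plane these are the angular hints of size at most $2\pi-\alpha$ of Bouchard, Dieudonn\'e, Pelc and Petit, who obtained a trajectory of length $O(D^{2-\epsilon})$ and asked how the optimal length depends on the distance and on the angle. We prove that it is $\Theta(D^{d-1}/\alpha^d)$ in every dimension $d\ge3$, and lies between $\Omega(D/\alpha^2)$ and $O(D\log D/\alpha^2)$ in the plane. The constants depend only on $d$. The upper bounds are achieved by one deterministic algorithm that knows neither $D$ nor $\alpha$. The lower bounds hold as soon as $D$ exceeds a fixed power of $1/\alpha$, even for randomized algorithms. They come from a set of length $\Omega(\alpha^{-2})$ in the unit square such that every point of the plane is the vertex of an angle of size $\alpha$ missing the set.
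\end{abstract}

\section{Introduction}

{\bf Motivation.}
A passer-by who is asked for directions may be sure of only one thing: ``it is certainly not that way''. Such an answer rules out a narrow angle and leaves all other directions open. The narrower the angle, the less the answer is worth. We determine how fast its value decays.

{\bf The model and problem formulation.}
We use the model of \cite{BDPP}, in $\R^d$ for a fixed $d\ge2$. The agent starts at the origin $O$ and moves along straight segments of its choice. A motionless treasure lies within distance $D\ge2$ of $O$, and it is found when the agent comes within distance 1 of it. The \emph{cost} is the distance travelled until then.

The \emph{cone} with vertex $p$, axis $u$ and aperture $\gamma$ is the open set of points $z\ne p$ such that $z-p$ makes an angle smaller than $\gamma/2$ with $u$. At the start and at the end of every move, an adversary gives the agent a \emph{hint}: a cone with vertex at its position and aperture at least $\alpha$ that does not contain the treasure. Here $0<\alpha\le\pi$. For $d=2$, the complement of this cone is a closed angle of size at most $\beta=2\pi-\alpha$ containing the treasure, which is a hint in the sense of \cite{BDPP}.

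{\bf Our results.}
We give a deterministic algorithm, ignorant of $D$ and $\alpha$, whose cost is
\[
O\!\left(\frac{D\log D}{\alpha^2}\right)\ \text{ for } d=2,
\qquad\qquad
O\!\left(\frac{D^{d-1}}{\alpha^d}\right)\ \text{ for } d\ge3
\]
(Theorem~\ref{thm:upper}). Our main result is that, in every dimension $d\ge2$, every algorithm has cost
\[
\Omega\!\left(\frac{D^{d-1}}{\alpha^d}\right),
\]
provided that $D\ge(4/\alpha)^\kappa$, where $\kappa$ depends only on $d$ (Theorem~\ref{thm:lower}). This holds even if the algorithm is randomized and knows $D$, $\alpha$ and all hints in advance. Some polynomial condition on $D$ is necessary, since exhaustive search costs $O(D^d)$.

In this range the optimal cost is thus determined up to a constant factor for $d\ge3$. In the plane we determine it up to a factor $\log D$, which we do not remove. There the cost grows as $(2\pi-\beta)^{-2}$, whereas the natural hard instance, made of parallel segments, gives only the first power. If the agent can see the treasure only when it stops, and we count stops instead of distance, then our bounds are tight in the plane as well (Corollary~\ref{cor}).

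{\bf Related work.}
Search without hints goes back to the linear search problem \cite{BeNe}; see \cite{BCR} for the plane and \cite{AG} for a survey. Angular hints were introduced by Bouchard, Dieudonn\'e, Pelc and Petit \cite{BDPP}. In the plane they proved that the cost is $\Theta(D)$ for $\beta\le\pi$, that it is $O(D^{2-\epsilon})$ for $\beta<2\pi$, with $\epsilon$ tending to 0 as $\beta\to2\pi$, and that it is $\Theta(D^2)$ if sizes of hints may approach $2\pi$. They asked for the optimal cost when $\pi<\beta<2\pi$, and whether its order depends on $\beta$. We know of no published improvement of their bound in this range, and of no published lower bound growing with $\beta$. Other kinds of help have been studied: initial advice \cite{PY}, pebbles \cite{BGM}, and approximate distances to the target in $\R^d$ \cite{CG}.

Our algorithm uses the increasing squares and successive tilings of \cite{BDPP}. Its analysis is a discrete and quantitative form of the classical fact that a set missing a fixed double cone at each of its points lies on a Lipschitz graph \cite[Chapter 15]{Ma}. Points that are vertices of empty angles were studied under the name of unoriented $\Theta$-maxima \cite{Avis}, and sets defined by empty cones appear in statistics \cite{CCF}. The idea of repeatedly replacing a figure by many thin ones in order to control the lines that meet it comes from the constructions of Besicovitch \cite{Be} and from the ``Venetian blinds'' of Falconer \cite{Fa}. Plakhov \cite{Pl} used constructions of Besicovitch type for Newton's problem of minimal resistance. We need a version that leaves an empty cone of a prescribed aperture at \emph{every} point and uses only polynomially small pieces. No result of these papers is used in our proofs.

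\section{Preliminaries}

Constants in $O(\cdot)$ and $\Omega(\cdot)$ depend only on $d$. For the lower bound we write points of $\R^{1+n}$ as $(x,y)$, with $x\in\R$ and $y\in\R^n$. The $x$-axis is horizontal, and \emph{left} means towards smaller $x$.

Fix $0<\delta\le1/100$. A \emph{beam} with vertex $p$ is a set
\[
\{p+t(-1,\sigma):\ t>0,\ \sigma\in I\},
\]
where $I\subset[-11,11]^n$ is an open axis-parallel cube of side $\delta$. A set $E\subset\R^{1+n}$ is \emph{exposed} if every point of $\R^{1+n}$ is the vertex of a beam disjoint from $E$. Translations and positive dilations preserve this property.

\begin{proposition}\label{prop:beams}
\begin{enumerate}
\item There is a constant $C_d\ge1$ such that every beam in $\R^d$ contains a cone with the same vertex and aperture $\delta/C_d$.
\item If the vertices of beams disjoint from $E$ form a dense set, then $E$ is exposed.
\end{enumerate}
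\end{proposition}

\begin{proof}
Let $\sigma_0$ be the center of $I$. The beam contains the ball of radius $\delta/50$ around $p+(-1,\sigma_0)$, a point within distance $11\sqrt d$ of $p$. This gives the first assertion.

For the second, let $p_k\to p$ be vertices of beams disjoint from $E$. Passing to a subsequence, their cubes converge to a cube $I$. Every point of the beam defined by $p$ and $I$ lies in the $k$-th beam for large $k$, so it is not in $E$.
\end{proof}

In the plane, the \emph{gap} between two non-vertical lines is the absolute difference of their slopes. The \emph{width} of an open convex angle whose sides point to the left is the gap between its sides. Such an angle contains a beam with the same vertex if its width is at least $\delta$ and its sides have slopes in $[-11,11]$.

\section{An algorithm for all angles}

\subsection{High level idea of the algorithm}

In each phase the agent assumes that the treasure lies in a cube centered at $O$. It cuts the cube into smaller and smaller tiles, and collects a hint at the center of each tile still under consideration. In \cite{BDPP} a hint serves to erase a part of the tile in which it was obtained. We let it erase every tile contained in its cone, however far away.

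Group the surviving tiles into $O(\alpha^{1-d})$ classes according to the direction of their hints. No tile of a class lies well inside the cone of another. Hence each class stays close to a graph with Lipschitz constant $O(1/\alpha)$, and can be visited cheaply.

\subsection{Algorithm and analysis}

The agent executes Algorithm~\ref{alg} until it sees the treasure.

\begin{algorithm}[h]
\caption{{\tt SieveHunt}}\label{alg}
\begin{algorithmic}[1]
\For{$j=1,2,3,\dots$}
\State $R:=2^{j+1}/\sqrt d$
\State $\mathcal A:=\{$the axis-parallel cube of side $R$ centered at $O\}$
\For{$i=1$ {\bf to} $j$}
\State $\mathcal C:=$ the tiles obtained by cutting each tile of $\mathcal A$ into $2^d$ equal cubes
\State Visit their centers along a shortest closed tour from $O$, recording each hint
\State $\mathcal A:=$ the tiles of $\mathcal C$ contained in none of the cones recorded in this tour
\EndFor
\EndFor
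\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:count}
Let $0<s\le R$. Let $X$ be a subset of a cube of side $R$ centered at $O$, with pairwise distances at least $s$. Suppose that each $p\in X$ is the vertex of a cone $K_p$ of aperture at least $\alpha$ that contains no closed ball of radius $s\sqrt d/2$ centered in $X$. Then $|X|=O(\alpha^{-d}(R/s)^{d-1})$, and some closed tour through $O$ and $X$ has length $O(\alpha^{-d}R^{d-1}s^{2-d})$.
\end{lemma}

\begin{proof}
Choose $O(\alpha^{1-d})$ unit vectors such that every direction is within angle $\alpha/4$ of one of them. Assign to each $p\in X$ a chosen vector $u$ such that $K_p$ contains the cone with vertex $p$, axis $u$ and aperture $\alpha/2$. Let $X_u$ be the set of points assigned $u$.

Take $p,q\in X_u$, named so that $q-p=tu+v$ with $t\ge0$ and $v\perp u$. Put $r=s\sqrt d/2$. If $(t-r)\tan(\alpha/4)>|v|+r$, then $K_p$ contains the ball of radius $r$ around $q$. This is excluded, so
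\begin{equation}\label{eq:lip}
|q-p|=O\big((|v|+s)/\alpha\big).
\end{equation}
Cover the projection of the cube on $u^\perp$ by a grid of $N=O((R/s)^{d-1})$ cells of side $s$. Number the cells in snake order, so that consecutive cells are adjacent.

By \eqref{eq:lip}, the points of $X_u$ projecting to one cell lie in a box of length $O(s/\alpha)$ over that cell. Hence there are $O(1/\alpha)$ of them, and visiting them in their order along $u$ costs $O(s/\alpha)$. Again by \eqref{eq:lip}, passing from the points over cell $i$ to those over the next occupied cell $i'$ costs $O((i'-i)s/\alpha)$. Leaving $O$ and returning to it costs $O(R)=O(Ns)$.

Thus $X_u$ has $O(N/\alpha)$ points and a tour of length $O(Ns/\alpha)$. Summing over $u$ proves the lemma.
\end{proof}

\begin{theorem}\label{thm:upper}
Algorithm {\tt SieveHunt} finds the treasure at cost $O(D\log D/\alpha^2)$ if $d=2$, and at cost $O(D^{d-1}/\alpha^d)$ if $d\ge3$. In every dimension, one of its first $O(D^{d-1}/\alpha^d)$ moves ends within distance 1 of the treasure.
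\end{theorem}

\begin{proof}
Call the $j$-th iteration of the outer loop phase $j$. A tile containing the treasure is never erased, and the tiles of the last tour of a phase have diameter 2. Hence the agent stops within distance 1 of the treasure during the first phase with $R\ge2D$. In this phase $R\le4D$ and $j=O(\log D)$.

After the $i$-th tour of a phase, the centers of the tiles of $\mathcal A$ satisfy the assumption of Lemma~\ref{lem:count} with $s=2^{-i}R$. Indeed, a cone that does not contain a tile does not contain its circumscribed ball. The next tour is no longer than the tour given by the lemma, with a detour of length $O(s)$ at each center. It therefore has $O(\alpha^{-d}(R/s)^{d-1})$ moves and length $O(\alpha^{-d}R^{d-1}s^{2-d})$. The same bounds hold trivially for the first tour, with $s=R$.

Sum over $s=R,R/2,\dots,4/\sqrt d$. Phase $j$ has $O(\alpha^{-d}R^{d-1})$ moves. Its cost is $O(jR/\alpha^2)$ if $d=2$, and $O(\alpha^{-d}R^{d-1})$ if $d\ge3$. Since $R$ doubles in each phase, the theorem follows.
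\end{proof}

\section{The lower bound}

\subsection{High level idea}

If the treasure lies in an exposed set, the adversary can always answer with a cone missing the whole set. The agent then learns nothing and must inspect the set exhaustively. So we want an exposed set that is as large as possible. In the unit square, parallel segments spaced about $\delta$ apart have total length about $1/\delta$. We aim at $1/\delta^2$.

Think of lines as rays of light, measured by slope and intercept. A unit segment that is lit only at grazing angles $O(\delta)$ stops a set of lines of measure $O(\delta^2)$. We therefore look for a set that stops a constant measure of lines, all at grazing angles, and yet leaves no point of the plane in the dark.

We start from a solid triangle and carve V-shaped grooves in it, leaving thinner triangles that we call blades. Each groove is part of an empty angle, so its points are lit. Each line stopped by a blade is stopped by one of its children, at an angle that tends to be smaller. We repeat this until the angles have order $\delta$.

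About $\log(1/\delta)$ rounds are needed, so a constant loss of light per round would change the exponent. We avoid any loss by recording exactly, with one extra point, which lines each blade stops. A product construction then handles higher dimensions.

\subsection{Construction in the plane}

Fix a sufficiently small absolute constant $\varepsilon>0$. Constants in terms $O(\varepsilon)$ do not depend on $\varepsilon$.

{\bf Blades.}
A \emph{standard blade} is a quadruple of points
\[
T=(0,0),\qquad B=(1,0),\qquad M=(m,-1),\qquad U=(-a/b,\,1/b),
\]
where
\begin{equation}\label{eq:shape}
|m-1|\le\tfrac1{10},\qquad \tfrac\varepsilon3\le a\le\tfrac35,\qquad 0<b\le2,\qquad a+b\ge\tfrac13 .
\end{equation}
A \emph{blade} of \emph{length} $\ell>0$ and \emph{opening} $\theta>0$ is the image of a standard blade under a map
\[
(x,y)\mapsto(\ell x+c_1,\ \pm\ell\theta y+c_2x+c_3).
\]
Such a map multiplies horizontal distances by $\ell$ and gaps by $\theta$. As a set, a blade $\Delta$ is the closed triangle $TBM$. We call $T$ its \emph{tip} and the segment $[TM]$ its \emph{spine}.

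Let $\varphi$ be the gap between $(TB)$ and $(TU)$, and let $\psi$ be the gap between $(TB)$ and $(BU)$. Then
\begin{equation}\label{eq:par}
a=\theta/\varphi,\qquad a+b=\theta/\psi .
\end{equation}
The \emph{weight} of the blade is $\mu=\ell\varphi\psi$. It is twice the measure of the lines crossing both $[TB]$ and $[TU]$, although we shall only use the formula.

Conversely, take four points such that $U$ is to the left of $T$, $T$ is to the left of $B$, and $(TB)$ strictly separates $M$ from $U$. Let $\ell$ and $m\ell$ be the horizontal displacements from $T$ to $B$ and to $M$. Let $\theta\ell$ be the vertical distance from $M$ to $(TB)$, and define $a,b$ by \eqref{eq:par}. Then $b>0$ automatically, and the points form a blade if \eqref{eq:shape} holds.

Consider a standard blade. The line through $U$ and $Q(x)=(x,0)$ has slope $-1/w(x)$, where $w(x)=a+bx$. For $0\le x\le1$ we have $\varepsilon/3\le w(x)\le13/5$. This line passes through $M$ when $x=x^*=(m-a)/(1+b)$, and \eqref{eq:shape} gives
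\[
\tfrac1{10}\le x^*\le\tfrac{12}{13}.
\]
In particular the quadrilateral $TMBU$ is convex. The line meets $\Delta$ in a chord $[Q(x)P(x)]$, where $P(x)=(x+h(x),-g(x))$, $h=gw$, and
\[
g(x)=\frac{x}{m-w(x)}\quad(0\le x\le x^*),\qquad
g(x)=\frac{1-x}{w(x)+1-m}\quad(x^*\le x\le1).
\]
The two denominators are at least $x^*$ and $1-x^*$, respectively, so they lie in $[1/13,3]$. Hence $g$ and $h$ are Lipschitz with absolute constants. Moreover $g\le g(x^*)=1$, and
\begin{equation}\label{eq:g}
\tfrac13\min(x,1-x)\le g(x)\le13\min(x,1-x).
\end{equation}

For a point $p\ne T$ of a blade $\Delta$, the \emph{view} $V(p,\Delta)$ is the open convex angle with vertex $p$ whose sides pass through $T$ and $U$.

\begin{lemma}\label{lem:view}
Every view has width at least $\theta/100$ and misses the spine. The view from $B$ misses the whole blade.
\end{lemma}

\begin{proof}
We may assume that the blade is standard. Write $p=(x+tw,-t)$, with $w=w(x)$, $0<x\le1$ and $0\le t\le g(x)\le13x$. The width is
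\[
\frac1w-\frac t{x+tw}=\frac{x}{w(x+tw)}\ge\frac1{100}.
\]
The view lies strictly above the line $(pT)$, while the spine lies on or below it. If $p=B$, the whole blade lies on or below this line.
\end{proof}

{\bf Carving a blade.}
We define this operation for a standard blade, and transport it to other blades by the maps above. Since $\varepsilon$ is small, $x\mapsto x-\varepsilon h(x)$ is an increasing bijection of $[0,1]$ whose only fixed points are 0 and 1. Define $(x_j)_{j\in\mathbb Z}$ by
\[
x_0=x^*,\qquad x_{j+1}=x_j-\varepsilon h(x_j).
\]
This sequence decreases from 1 to 0. Write $Q_j,P_j,w_j,g_j,h_j$ for the values at $x_j$. Note that $P_0=M$.

The chords $[Q_jP_j]$ cut $\Delta\setminus\{T,B\}$ into convex quadrilaterals $Q_jP_jP_{j+1}Q_{j+1}$. The diagonal $[P_jQ_{j+1}]$ cuts the $j$-th of them into two triangles: the \emph{groove} $G_j=P_jQ_jQ_{j+1}$ and the \emph{tooth} $Q_{j+1}P_jP_{j+1}$. We discard the grooves. We cut each tooth in two along $[Q_{j+1}N_j]$, where $N_j$ is the midpoint of $[P_jP_{j+1}]$. The \emph{children} of $\Delta$ are the following quadruples, listed in the order $(T,B,M,U)$:
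\[
\Delta_j^+=(Q_{j+1},P_j,N_j,U),\qquad
\Delta_j^-=(Q_{j+1},P_{j+1},N_j,Q_{j+2})\qquad(j\in\mathbb Z).
\]

\begin{lemma}\label{lem:children}
The children of a blade $\Delta$ are blades of opening at least $\varepsilon\theta(\Delta)/6$, and satisfy $\varphi(\Delta')\le\varphi(\Delta)$. There are constants $0<q<1$ and $A\ge1$, depending only on $\varepsilon$, such that, summing over the children $\Delta'$,
\begin{align}
\textstyle\sum\mu(\Delta')&=\mu(\Delta),\label{eq:mass}\\
\textstyle\sum\mu(\Delta')\varphi(\Delta')&\le(1-q)\,\mu(\Delta)\varphi(\Delta),\label{eq:drift}\\
\textstyle\sum\sqrt{\ell(\Delta')}&\le A\sqrt{\ell(\Delta)}.\label{eq:size}
\end{align}
\end{lemma}

\begin{proof}
We may assume that $\Delta$ is standard. We have $w_{j+1}=(1-\varepsilon bg_j)w_j$. Since $g$ is Lipschitz and $h_j\le3g_j$, we also have $g_{j+1}=(1+O(\varepsilon))g_j$. Hence $h_{j+1}=(1+O(\varepsilon))h_j$.

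The lines $(P_jQ_j)$ and $(P_jQ_{j+1})$ have slopes $-1/w_j$ and $-1/((1+\varepsilon)w_j)$. So the gap between the sides of the groove at $P_j$, and the gap between the sides of the tooth at $Q_{j+1}$, are respectively
\[
\gamma_j=\frac{\varepsilon}{(1+\varepsilon)w_j},\qquad
\tau_j=\frac1{w_{j+1}}-\frac1{(1+\varepsilon)w_j}
=\frac{\varepsilon}{w_j}\big(1+bg_j+O(\varepsilon)\big).
\]
Note that $\tau_j>\gamma_j$ and $0\le bg_j\le2$.

\emph{Shape.} In both children the fourth point is to the left of the tip. The line $(Q_{j+1}P_j)$ separates $N_j$ from $U$, because $U$ lies on the extension of $[P_{j+1}Q_{j+1}]$ beyond $Q_{j+1}$. The line $(Q_{j+1}P_{j+1})$ separates $N_j$ from $Q_{j+2}$. The parameters of the children are
\[
\begin{array}{c|cccc}
&\ell&\varphi&\psi&\theta\\\hline
\Delta_j^+&(1+\varepsilon)h_j&\tau_j&\gamma_j&\tau_jh_{j+1}/(2(1+\varepsilon)h_j)\\
\Delta_j^-&h_{j+1}&1/w_{j+1}&\gamma_{j+1}&\tau_j(1+\varepsilon)h_j/(2h_{j+1})
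\end{array}
\]
In both cases the opening is $(1+O(\varepsilon))\tau_j/2\ge\varepsilon/6$. Denote the shape parameters of a child by $m',a',b'$. The horizontal distance from $Q_{j+1}$ to $N_j$ is the mean of the two lengths, so $m'=1+O(\varepsilon)$. By \eqref{eq:par},
\[
a'+b'=\frac{1+bg_j}2+O(\varepsilon),\qquad
a'=\begin{cases}\frac12+O(\varepsilon)&\text{for }\Delta_j^+,\\[2pt]
\frac\varepsilon2\,(1+bg_j+O(\varepsilon))&\text{for }\Delta_j^-.\end{cases}
\]
Thus \eqref{eq:shape} holds for both children when $\varepsilon$ is small enough.

\emph{Weight.} The two children bordering $G_j$ have total weight
\[
\mu(\Delta_j^+)+\mu(\Delta_{j-1}^-)
=\frac{\varepsilon h_j}{w_j}\Big(\tau_j+\frac1{(1+\varepsilon)w_j}\Big)
=\frac{\varepsilon h_j}{w_jw_{j+1}}
=\int_{x_{j+1}}^{x_j}\frac{dx}{w(x)^2}.
\]
Summing over $j$ gives $1/(a(a+b))=\mu(\Delta)$, which is \eqref{eq:mass}.

\emph{Progress.} We have $\varphi(\Delta)=1/a$. Moreover $\varphi(\Delta_j^-)=1/w_{j+1}\le1/a$ and $\varphi(\Delta_j^+)\le4\varepsilon/w_j\le1/(2a)$. Since $g_0=1$, we have $\mu(\Delta_0^+)=\varepsilon\tau_0\ge\varepsilon^2/3$, whereas $\mu(\Delta)\le9/\varepsilon$. Together with \eqref{eq:mass}, this gives \eqref{eq:drift} with $q=\varepsilon^3/54$.

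\emph{Lengths.} By \eqref{eq:g}, $h(x)$ lies between $\frac\varepsilon9\min(x,1-x)$ and $34\min(x,1-x)$. Using the bounds on $x^*$, we get
\[
x_{j+1}\le\Big(1-\frac{\varepsilon^2}{108}\Big)x_j\quad(j\ge0),\qquad
1-x_{j+1}\ge\Big(1+\frac{\varepsilon^2}{108}\Big)(1-x_j)\quad(j<0).
\]
Hence $h_j\le34(1+\varepsilon^2/108)^{-|j|}$ for all $j$, which implies \eqref{eq:size}.
\end{proof}

\begin{lemma}\label{lem:nest}
Let $\Delta'$ be a child of $\Delta$, and let $p$ be a point of $\Delta'$ other than its tip. Then $V(p,\Delta')\subset V(p,\Delta)$, and $V(p,\Delta')$ meets no other child of $\Delta$.
\end{lemma}

\begin{proof}
Let $\Delta$ be standard and let $\Delta'=(T',B',M',U')$ be $\Delta_j^+$ or $\Delta_j^-$. The point $p$ lies strictly below the $x$-axis, on a chord $[Q(x)P(x)]$ with $x\ge x_{j+1}$. The sides of $V(p,\Delta)$ cross the axis at $T$ and $Q(x)$. The sides of $V(p,\Delta')$ cross it at $Q_{j+1}$ and at either $Q(x)$ or $Q_{j+2}$. All these points belong to $[TQ(x)]$, which proves the inclusion.

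Since $T'$ and $U'$ lie on or above the axis, the part of $V(p,\Delta')$ in the half-plane $y\le0$ is contained in the triangle $pT'U'$. This triangle lies in the convex quadrilateral $T'M'B'U'$, which is the union of $\Delta'$ and the triangle $T'B'U'$. The part of the latter triangle in $y\le0$ is the groove $G_j$ or $G_{j+1}$. So $V(p,\Delta')$ misses the interior of every other child. Being open, it misses these children entirely.
\end{proof}

We can now build the planar family.

\begin{proposition}\label{prop:plane}
There are absolute constants $c_0,\kappa_0>0$ such that, for every $0<\delta\le1/100$, there is a finite family $\cF$ of blades in $[0,1]\times[-1,1]$ with disjoint interiors and the following properties.
\begin{enumerate}
\item Every blade of $\cF$ has opening at least $100\delta$ and length at least $\delta^{\kappa_0}$.
\item The sum of the lengths is at least $c_0\delta^{-2}$.
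\item Every point $p$ of the plane, with countably many exceptions, is the vertex of a beam that misses all spines and meets at most one blade of $\cF$. If it meets a blade, that blade contains $p$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\cF_0$ consist of the standard blade $\Delta_0$ with $m=9/10$ and $a=b=1/2$. It has $\ell=\theta=1$ and $\varphi=\mu=2$. Call a blade \emph{wide} if $\theta\ge600\delta/\varepsilon$. Obtain $\cF_{k+1}$ from $\cF_k$ by replacing each wide blade by its children. Each family is countable, and its members have disjoint interiors. By Lemma~\ref{lem:children}, all members have $\theta\ge100\delta$ and $\varphi\le2$.

By Lemma~\ref{lem:nest} and induction, a view $V(p,\Delta)$ of a member $\Delta\in\cF_k$ meets no other member and is contained in $V(p,\Delta_0)$. Its sides therefore have slopes in $[-2,0]$. By Lemma~\ref{lem:view}, it contains a beam with vertex $p$ and misses the spine of $\Delta$.

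We next show by induction that, with countably many exceptions, each point outside all members of $\cF_k$ is the vertex of a beam missing all of them.

The sides of $\Delta_0$ have slopes $0$, $-10/9$ and $10$. A point above $(TB)$ can use the interval $I=(0,\delta)$. Any other point outside $\Delta_0$ is below $(TM)$ or below $(MB)$, and can use $I=(-11,-11+\delta)$.

In the inductive step the old beams remain valid. A newly uncovered point is either a vertex $T$ or $B$ of a carved blade, or lies in a groove $G_j$ of such a blade. The groove is contained in the closure of $V(P_j,\Delta_j^+)$. This angle misses all members of the new family, including $\Delta_j^+$ by Lemma~\ref{lem:view}. Its translate with vertex at any point of $G_j$ is contained in it, and contains a beam. This completes the induction.

Consequently property 3 holds for every subfamily of every $\cF_k$. It remains to choose one. By \eqref{eq:mass}, the total weight of $\cF_k$ is 2. Every wide member of $\cF_{k+1}$ is a child of a wide member of $\cF_k$, so \eqref{eq:drift} gives
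\[
\sum_{\Delta\in\cF_k\text{ wide}}\mu(\Delta)\varphi(\Delta)\le4(1-q)^k.
\]
Since $\varphi\ge\theta\ge\delta$, the wide members have total weight at most $1/2$ for some $k=O(\log(1/\delta))$. Fix this $k$, and put $\rho=(8A^k)^{-2}$. Then $\rho\ge\delta^{\kappa_0}$ for an absolute constant $\kappa_0$.

By \eqref{eq:size}, the sum of $\sqrt\ell$ over $\cF_k$ is at most $A^k$. Since $\mu\le\ell\varphi^2\le4\ell$, the members of length less than $\rho$ have total weight at most $4\sqrt\rho A^k=1/2$.

Let $\cF$ consist of the members that are not wide and have length at least $\rho$. This family is finite, satisfies property 1, and has total weight at least 1. Each of its members satisfies
\[
\mu=\frac{\ell\theta^2}{a(a+b)}\le\frac9\varepsilon\Big(\frac{600}\varepsilon\Big)^2\delta^2\ell,
\]
which proves property 2.
\end{proof}

\subsection{Higher dimensions and the cost bound}

For a set $E$, write $E(r)=E+[-r,r]e$, where $e$ is the last coordinate vector.

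\begin{lemma}\label{lem:product}
For every $n\ge1$ there are constants $c_n,\kappa_n>0$ with the following property. For every $0<\delta\le1/100$, there is a compact exposed set $E_n\subset[0,1]\times[-1,1]^n$ such that
\[
\vol E_n(r)\ge c_n\,r\,\delta^{-n-1}\qquad\text{for all }0<r\le\delta^{\kappa_n}.
\]
\end{lemma}

\begin{proof}
Take $\cF$ from Proposition~\ref{prop:plane}. For $\Delta\in\cF$ of length $\ell$, let $J_\Delta$ be the interval of abscissas that corresponds to $[1/4,1/2]$ in standard position. It has length $\ell/4$. Over each point of $J_\Delta$, the vertical section of $\Delta$ has an endpoint on the spine and has length at least $\theta\ell/5\ge\delta\ell$.

Let $E_1$ be the union of the spines. It is exposed by property 3 and Proposition~\ref{prop:beams}. If $r\le\delta^{\kappa_0+1}$, then $E_1(r)$ covers an area at least $r\ell/4$ inside each blade. Property 2 gives the assertion for $n=1$.

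Suppose that $E_n$ is constructed. Write points of $\R^{n+2}$ as $(x,y,z)$, with $x,y\in\R$ and $z\in\R^n$. For $\Delta\in\cF$ of length $\ell\le1$, consider the boxes
\[
J_\Delta\times\big(v+[-\ell/4,\ell/4]^n\big),\qquad v\in(30\ell\,\mathbb Z)^n\cap[-1/2,1/2]^n.
\]
There are at least $(60\ell)^{-n}$ of them. Place a translate of $\frac\ell4E_n$ in each, and let $F_\Delta$ be the union of these copies. Put
\[
E_{n+1}=\bigcup_{\Delta\in\cF}\{(x,y,z):\ (x,y)\in\Delta,\ (x,z)\in F_\Delta\}.
\]

To see that this set is exposed, take a point $(x,y,z)$ such that $(x,y)$ has a beam as in property 3. Let $I$ be the interval defining that beam. If the beam meets no blade, then $I\times I'$ defines a beam missing $E_{n+1}$, for any admissible cube $I'$.

Otherwise the beam meets just one blade $\Delta$, and $(x,y)\in\Delta$. The horizontal extent of $\Delta$ is at most $1.1\ell$. Hence a beam with vertex $(x,z)$ can only meet copies in $F_\Delta$ for which
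\[
\|v-z\|_\infty\le11\cdot1.1\ell+\ell/4<15\ell.
\]
At most one copy satisfies this condition, and it is exposed. So some cube $I'$ defines a beam with vertex $(x,z)$ missing $F_\Delta$, and then $I\times I'$ defines a beam missing $E_{n+1}$. The points considered are dense, so $E_{n+1}$ is exposed by Proposition~\ref{prop:beams}.

Finally, let $\kappa_{n+1}=\kappa_n+\kappa_0+1$ and $r\le\delta^{\kappa_{n+1}}$. Then $4r/\ell\le\delta^{\kappa_n}$ for every blade. The thickened copies in $F_\Delta(r)$ are disjoint, so
\[
\vol F_\Delta(r)\ge(60\ell)^{-n}\Big(\frac\ell4\Big)^{n+1}c_n\frac{4r}\ell\,\delta^{-n-1}
=240^{-n}c_n\,r\,\delta^{-n-1}.
\]
The sections of $\Delta$ over $J_\Delta$ have length at least $\delta\ell$, and the blades have disjoint interiors. Therefore
\[
\vol E_{n+1}(r)\ge\sum_{\Delta\in\cF}\delta\,\ell(\Delta)\vol F_\Delta(r)\ge240^{-n}c_0c_n\,r\,\delta^{-n-2}.\qedhere
\]
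\end{proof}

\begin{theorem}\label{thm:lower}
For every $d\ge2$ there are constants $c,\kappa>0$ such that the following holds for all $0<\alpha\le\pi$ and $D\ge(4/\alpha)^\kappa$. One can fix a cone of aperture $\alpha$ at each point of $\R^d$ so that, for every deterministic or randomized algorithm, some position of the treasure within distance $D$ of $O$ is consistent with all these hints and forces expected cost at least $cD^{d-1}/\alpha^d$.
\end{theorem}

\begin{proof}
We first find a compact set $E$ within distance $D$ of $O$ such that every point of $\R^d$ is the vertex of a cone of aperture $\alpha$ missing $E$, and
\begin{equation}\label{eq:vol}
\vol E(1)=\Omega(D^{d-1}/\alpha^d).
\end{equation}
Let $\delta=C_d\alpha$, with $C_d$ from Proposition~\ref{prop:beams}. If $\delta>1/100$, take for $E$ the ball of radius $D$ around $O$ in the hyperplane $e^\perp$. Every point lies on the boundary of an open half-space missing $E$. Since $\alpha$ is bounded below in this case, \eqref{eq:vol} holds.

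If $\delta\le1/100$, put $\lambda=D/\sqrt d$ and $E=\lambda E_{d-1}$. The cones exist by Proposition~\ref{prop:beams}. For $\kappa$ large enough we have $1/\lambda\le\delta^{\kappa_{d-1}}$, so Lemma~\ref{lem:product} gives
\[
\vol E(1)=\lambda^d\vol E_{d-1}(1/\lambda)\ge c_{d-1}\lambda^{d-1}\delta^{-d},
\]
which is \eqref{eq:vol}.

Fix one such cone at each point, to be used as the hint there. Let $Z$ be a maximal subset of $E$ with pairwise distances at least 1. The balls of radius 2 around its points cover $E(1)$, so $|Z|=\Omega(D^{d-1}/\alpha^d)$. The hints are valid for every position of the treasure in $Z$.

Fix the random choices of the algorithm. Until the treasure is found, the trajectory does not depend on its position in $Z$. A path of length $L$ comes within distance 1 of at most $C(L+1)$ points of $Z$, where $C$ depends only on $d$: cut the path into pieces of length at most 1. So at least half of the positions in $Z$ cost at least $|Z|/(2C)-1$. For $\kappa$ large enough this is at least $|Z|/(4C)$. Averaging over $Z$ and over the random choices gives a position whose expected cost is at least $|Z|/(8C)$.
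\end{proof}

The same proofs give two bounds that are tight in the plane too.

\begin{corollary}\label{cor}
For $d\ge2$ and $D\ge(4/\alpha)^\kappa$, both of the following quantities are $\Theta(D^{d-1}/\alpha^d)$:
\begin{enumerate}
\item the optimal number of moves, if the treasure can be seen only when the agent stops;
\item the largest size of a set in a ball of radius $D$, with pairwise distances at least 1, each of whose points is the vertex of a cone of aperture $\alpha$ missing the set.
\end{enumerate}
\end{corollary}

\begin{proof}
The upper bounds follow from Theorem~\ref{thm:upper} and Lemma~\ref{lem:count}, respectively. The set $Z$ above gives both lower bounds, since each stop is within distance 1 of $O(1)$ of its points.
\end{proof}

\section{Conclusion}

We showed that hints excluding a cone of aperture $\alpha$ lead to optimal cost $\Theta(D^{d-1}/\alpha^d)$ in dimension $d\ge3$, once $D$ exceeds a fixed power of $1/\alpha$. In the plane the same formula holds up to a factor $\log D$. Since the lower bound applies to randomized algorithms that know the hints in advance, neither advantage saves more than a constant factor for $d\ge3$.

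Our results leave two questions. Can cost $O(D/\alpha^2)$ be achieved in the plane, with a constant independent of $\alpha$? And what is the optimal cost when $1/\alpha$ is a larger power of $D$ than our construction allows?

\end{document}
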